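\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\sn}[2]{\|#1\|_{\fS_{#2}}}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}
\newcommand{\cc}{{\mathsf c}}
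\newcommand{\cs}{{\mathsf s}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{The optimal rate of convergence to Gross-Pitaevskii dynamics in the low density limit of BCS theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in the dilute limit of time-dependent BCS theory, the wave function of the condensate of fermion pairs follows the Gross-Pitaevskii equation up to an error of order $h^2\log(1/h)$, where $h$ is the ratio of the microscopic to the macroscopic length. This improves the rate $h^{1/2}$ of Hainzl and Schlein under the same assumptions, and we show that the new rate is optimal, logarithm included. Without external potential, the error grows at most linearly in time.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

When the attraction between two fermions is strong enough to bind them, a cold and dilute Fermi gas turns into a gas of bosonic molecules. According to Leggett \cite{Leg} and to Nozi\`eres and Schmitt-Rink \cite{NSR}, the Bardeen-Cooper-Schrieffer (BCS) theory still applies in this situation, and it describes a Bose-Einstein condensate of these molecules. On macroscopic scales, the BCS evolution should therefore reduce to a Gross-Pitaevskii equation for the wave function of the condensate. In this paper we determine how accurate this reduction is.

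\medskip

The static problem was solved by Hainzl and Seiringer \cite{HS}, who used methods from the derivation of Ginzburg-Landau theory in \cite{FHSS}. Their result was extended to include the direct and exchange energies in \cite{BHS}, and to domains with Dirichlet boundary conditions in \cite{FLS}. The time-dependent Gross-Pitaevskii equation was derived by Hainzl and Schlein \cite{HSch}. For all initial states satisfying a natural energy bound, they estimated the error by $Ch^{1/2}e^{c|t|}$, where $h\ll1$ is the size of a pair in macroscopic units. We are not aware of any later improvement of this estimate. Close to the critical temperature the picture is different. There the Ginzburg-Landau equation describes minimizers and, more generally, small critical points \cite{FHSS,FHO}, but its usual time-dependent version fails \cite{FHSchS}.

\medskip

We work in the setting of \cite{HSch}. A BCS state is an operator on $L^2(\bR^3)\oplus L^2(\bR^3)$ of the form
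\[ \Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad 0\le\Gamma\le1 , \]
where $\bar A$ denotes the operator with the complex conjugate kernel. In particular $\alpha^*=\bar\alpha$ and $\alpha\bar\alpha\le\gamma$. The fermions feel a real external potential $W$, and they interact through a real potential $V$ with the following properties.

\bigskip

\noindent{\bf Condition 1.} $V\in L^1(\bR^3)\cap L^\infty(\bR^3)$ is even, and the bottom of the spectrum of $-2\Delta+V$ is an isolated simple eigenvalue $-E_b<0$.

\bigskip

\noindent We write $\alpha_*\ge0$ for the normalized ground state. It is even and bounded, and it decays exponentially. In macroscopic units, the energy of a state is
\[ \cE_{\rm BCS}(\Gamma)=\tr\,(-h^2\Delta+h^2W)\gamma+\frac12\int dxdy\,V\Big(\frac{x-y}{h}\Big)|\alpha(x,y)|^2 , \]
and the corresponding evolution equation reads
\begin{equation}\label{eq:BCS}
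ih^2\partial_t\Gamma_t=[H_{\Gamma_t},\Gamma_t],\qquad
H_\Gamma=\begin{pmatrix}-h^2\Delta+h^2W&V\alpha\\ V\bar\alpha&h^2\Delta-h^2W\end{pmatrix},
\end{equation}
where $V\alpha$ has the kernel $V((x-y)/h)\alpha(x,y)$. Initial states of finite particle number $\tr\gamma$ and finite energy give rise to unique global solutions, along which both quantities are constant; see \cite{HSch}. For a fixed $K>0$, we consider initial states with
\begin{equation}\label{eq:en}
\tr\gamma\le K/h,\qquad \cE_{\rm BCS}(\Gamma)\le-\frac{E_b}2\tr\gamma+Kh .
\end{equation}
The wave function of the condensate is\footnote{In \cite{HSch} the phase is printed with the opposite sign. We use the sign that cancels the oscillation $e^{itE_b/h^2}$ of the bound state, as required by the proof given there.}
\begin{equation}\label{eq:psi}
\psi_t(X)=\frac{e^{-itE_b/h^2}}{h}\int dr\,\alpha_*(r/h)\,\alpha_t(X+r/2,X-r/2).
\end{equation}
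It is bounded in $H^1(\bR^3)$, uniformly in $h$ and $t$ (Proposition \ref{prop:en} below). We compare it with the solution of the Gross-Pitaevskii equation
\begin{equation}\label{eq:GP}
i\partial_t\ph_t=-\frac12\Delta\ph_t+2W\ph_t+2g|\ph_t|^2\ph_t,\qquad\ph_0=\psi_0,
\end{equation}
with the coupling constant
\begin{equation}\label{eq:g}
g=\int\frac{dp}{(2\pi)^3}\,|\widehat\alpha_*(p)|^4(2p^2+E_b)=-\big(\alpha_**\alpha_**\alpha_**(V\alpha_*)\big)(0)>0 .
\end{equation}
Equation (\ref{eq:GP}) is globally well-posed in $H^1(\bR^3)$, and conservation of mass and energy bounds $\sup_t\|\ph_t\|_{H^1}$ in terms of $\|\ph_0\|_{H^1}$.

\medskip

Our first theorem gives the rate of convergence.

\begin{theorem}\label{thm:main}
Assume Condition 1, let $W\in H^1(\bR^3)\cap L^\infty(\bR^3)$, and let $K>0$. There are $C,c>0$, depending only on $V,W,K$, such that, for every $0<h\le1/2$, every initial BCS state satisfying (\ref{eq:en}) and every $t\in\bR$,
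\begin{equation}\label{eq:main}
\|\psi_t-\ph_t\|_2\le C\,h^2\log(1/h)\,e^{c|t|}.
\end{equation}
If $W=0$, then
\begin{equation}\label{eq:main0}
\|\psi_t-\ph_t\|_2\le C\,h^2\log(1/h)\,(1+|t|).
\end{equation}
\end{theorem}

The second theorem shows that the dependence on $h$ is optimal, for all potentials and on every time interval.

\begin{theorem}\label{thm:sharp}
Let $V$ and $W$ be as in Theorem \ref{thm:main}, and let $I\subset[0,\infty)$ be a compact interval of positive length. There are $K,c>0$ such that, for every sufficiently small $h$, some initial BCS state satisfying (\ref{eq:en}) has
\[ \sup_{t\in I}\|\psi_t-\ph_t\|_2\ge c\,h^2\log(1/h). \]
\end{theorem}

{\bf Remarks:}
\begin{itemize}
\item The assumptions of Theorem \ref{thm:main} are those of \cite[Theorem 1.1]{HSch}. The initial state may be mixed, and it needs no regularity beyond (\ref{eq:en}). The operator $-2\Delta+V$ may have excited bound states, and it may have an eigenvalue or a resonance at zero.
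\item The estimate of \cite{HSch} gives convergence up to times of order $\log(1/h)$. For $W=0$, (\ref{eq:main0}) gives convergence as long as $|t|\ll h^{-2}/\log(1/h)$. We do not claim that the dependence on $t$ is optimal.
\item The states in Theorem \ref{thm:sharp} have $\tr\gamma$ of order $1/h$, and their wave function $\psi_0$ depends on $h$. The logarithm appears because a function that is bounded in $H^1(\bR^3)$ can be logarithmically large near a line. A wave packet with momentum of order $1/h$ travelling along this line does not interact with the condensate through the constant $g$, and so (\ref{eq:GP}) assigns it the wrong phase.
\end{itemize}

The argument of \cite{HSch} estimates the error terms at each fixed time by means of the conserved energy. We first carry this out with Schatten norms, as in the static works \cite{FHSS,BHS,FLS}, and obtain the rate $h$. To gain a second power of $h$, we use that the excitations allowed by (\ref{eq:en}) oscillate and disperse. We isolate them with a time-dependent Bogoliubov transformation, an idea borrowed from the theory of Bose gases \cite{GMM,BOS}. We then need Strichartz estimates for the two-body problem in the position of one of the two particles. Estimates in such mixed norms appear, for weak interactions, in \cite{Hong,CGMZ}. In Appendix \ref{sec:strich} we prove a version that holds for every $V$ in Condition 1.

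\medskip

Our starting point is the a priori bound of \cite[Proposition 1.2]{HSch}, which goes back to \cite{FHSS,HS}. We identify Hilbert-Schmidt operators with their kernels, regarded as functions of $(x,y)$ or of $X=(x+y)/2$ and $r=x-y$. We write $\sn{\cdot}{p}$ for the Schatten norms, with $\sn{\cdot}{\infty}$ the operator norm. For $s>0$, let $V_s(r)=s^{-2}V(r/s)$ and $L_s=-2\Delta_r+V_s$. On kernels we define
\[ \cV A=V_h(r)A,\qquad \cW A=(W(x)+W(y))A,\qquad \cH=-\frac12\Delta_X+L_h+\frac{E_b}{h^2}. \]
We also introduce the kernels
\[ Z(f,a)=h^{-2}f(X)\,a(r/h),\qquad Z_f=Z(f,\alpha_*). \]
They satisfy $\langle Z_{f},Z_{f'}\rangle=h^{-1}\langle f,f'\rangle$ and $\cH Z_f=Z_{-\Delta f/2}$. Let $P$ be the orthogonal projection onto $\{Z_f:f\in L^2\}$, and let $Q=1-P$. Both act only on $r$. By Condition 1 there is $\kappa>0$ with
\begin{equation}\label{eq:gap}
L_h+E_b/h^2\ge\kappa h^{-2}Q .
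\end{equation}
From now on we write $\alpha_t$ for $e^{-itE_b/h^2}\alpha_t$. This does not affect (\ref{eq:en}), and it turns (\ref{eq:psi}) into
\[ \alpha_t=Z_{\psi_t}+\xi_t,\qquad \xi_t=Q\alpha_t . \]

\begin{proposition}\label{prop:en}
Under the assumptions of Theorem \ref{thm:main} we have, for all $t\in\bR$,
\[ \tr(\gamma_t-\alpha_t\bar\alpha_t)\le Ch,\quad\|\psi_t\|_{H^1}\le C,\quad\sn{\xi_t}{2}\le Ch^{1/2},\quad\sn{\nabla_X\xi_t}{2}\le Ch^{-1/2}. \]
\end{proposition}

\begin{proof}
The bounds (\ref{eq:en}) hold at all times, and
\begin{equation}\label{eq:enid}
\cE_{\rm BCS}(\Gamma)+\frac{E_b}2\tr\gamma=\tr\Big(-h^2\Delta+\frac{E_b}2\Big)(\gamma-\alpha\bar\alpha)+\frac{h^2}2\langle\alpha,\cH\alpha\rangle+h^2\tr W\gamma .
\end{equation}
The last term is $O(h)$ and the other two are non-negative. Hence $\tr(\gamma-\alpha\bar\alpha)\le Ch$ and $\langle\alpha,\cH\alpha\rangle\le C/h$. The remaining claims follow from (\ref{eq:gap}) and from $\sn{\alpha}{2}^2\le\tr\gamma\le K/h$.
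\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Since $\|\psi_t\|_2$ and $\|\ph_t\|_2$ are bounded, we may take $h$ small. Since $\bar\Gamma_{-t}$ solves (\ref{eq:BCS}) whenever $\Gamma_t$ does, we may take $t\ge0$. We first work on an interval $[0,\tau]$ with $\tau\le T$, where $T\le1$ is a small constant depending only on $V,W,K$. Norms in time refer to this interval, and we mostly omit the index $t$. We set
\[ \ell=\log(1/h),\qquad\eps=\sup_{0\le t\le\tau}\|\psi_t-\ph_t\|_2 . \]
The symbol $O_p(a)$ stands for an operator with $\fS_p$-norm at most $Ca$. Evolution equations are understood in integral form.

With the phase removed, (\ref{eq:BCS}) becomes
\begin{equation}\label{eq:BCS2}
i\partial_t\Gamma=[\cK+\Omega(D),\Gamma],\qquad \cK=\begin{pmatrix}k&0\\0&-k\end{pmatrix},\qquad\Omega(A)=\begin{pmatrix}0&A\\ \bar A&0\end{pmatrix},
\end{equation}
where $k=-\Delta+W+E_b/(2h^2)$ and $D=\cV\alpha$. In particular,
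\begin{equation}\label{eq:alpha}
i\partial_t\alpha=\cH\alpha+\cW\alpha-\gamma D-D\bar\gamma .
\end{equation}

\medskip
\noindent{\it Bounds on kernels.} Let $2\le p\le\infty$ and $1/p+1/p'=1$. Then
\begin{equation}\label{eq:schatten}
\sn{A}{p}\le\|A\|_{L^{p'}_rL^p_X},\qquad\text{and hence}\qquad\sn{Z(f,a)}{p}\le h^{1-3/p}\|f\|_p\|a\|_{p'} .
\end{equation}
For $p=2$ this is an identity, for $p=\infty$ it is Schur's test, and the other cases follow by interpolation. Together with Proposition \ref{prop:en}, it gives $\alpha=O_6(h^{1/2})$, $D=O_6(h^{-3/2})$ and $\gamma=O_3(h)$. Applying $Q$ to (\ref{eq:alpha}), we therefore find
\begin{equation}\label{eq:xi}
i\partial_t\xi=\cH\xi+O_2(h^{-1/2}).
\end{equation}

Suppose that one of the functions $a_0,\dots,a_3$ is $V\alpha_*$ and that the other three are $\alpha_*$. A change of variables shows that
\begin{equation}\label{eq:trace}
\begin{split}
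h^{-1}&\tr\,\overline{Z(v,a_0)}\,Z(f_1,a_1)\,\overline{Z(f_2,a_2)}\,Z(f_3,a_3)\\
&=\int dydz\,w(y,z)\int dX\,\bar v(X)f_1(X+hy)\bar f_2(X+hy+hz)f_3(X+hz),
\end{split}
\end{equation}
where $w(y,z)=64\int dr\,a_0(2y-r)a_1(r)a_2(2z-r)a_3(2y+2z-r)$. The function $w$ is real and even, $(1+|y|^2+|z|^2)w$ is integrable, and $\int w=-g$ by (\ref{eq:g}). If $f_1=f_2=f_3=f$, the bound $\|f(\cdot+hy)-f\|_2\le h|y|\|\nabla f\|_2$ shows that (\ref{eq:trace}) equals
\begin{equation}\label{eq:first}
-g\langle v,|f|^2f\rangle+O\Big(h\|\nabla f\|_2\min\big\{\|v\|_6\|f\|_6^2,\ \|v\|_2\|f\|_\infty^2\big\}\Big).
\end{equation}
Let $\mu=-2w$ for the choice $a_3=V\alpha_*$. For $s\in\bR$ we define
\[ \cN_s(f_1,f_2,f_3)(X)=\int dydz\,\mu(y,z)f_1(X+sy)\bar f_2(X+sy+sz)f_3(X+sz), \]
and we abbreviate $\cN_s(f)=\cN_s(f,f,f)$. Then $\cN_0(f)=2g|f|^2f$, and
\begin{equation}\label{eq:N}
\begin{split}
&-2h\tr\bar Z_vZ_{f_1}\bar Z_{f_2}(\cV Z_{f_3})=\langle v,\cN_h(f_1,f_2,f_3)\rangle,\\
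&\|\cN_s(f_1,f_2,f_3)\|_{6/5}\le C\|f_1\|_2\|f_2\|_6\|f_3\|_6 ,
\end{split}
\end{equation}
where the $L^2$-norm may be placed on any of the three factors.

For the external potential we have
\begin{equation}\label{eq:Xi}
\cW Z_f=Z_{2Wf}+f(X)\,\Xi,\qquad\|\Xi\|_{L^2(\bR^6)}\le Ch^{1/2}\|\nabla W\|_2,
\end{equation}
with $\Xi=h^{-2}\alpha_*(r/h)\big(W(X+r/2)+W(X-r/2)-2W(X)\big)$. Moreover, $h\langle Z_v,\cW Z_f\rangle=2\langle v,W^{h}f\rangle$, where
\[ W^h(X)=\int dr\,\alpha_*^2(r)\,W(X+hr/2),\qquad\|W^h-W\|_2\le Ch . \]

\medskip
\noindent{\it Bounds on $\ph$.} Let $G=2W\ph+2g|\ph|^2\ph$. Since $\ph$ is bounded in $H^1$, H\"older's inequality gives $\|G\|_2+\|\nabla G\|_{6/5}\le C$. By the endpoint Strichartz estimate (\ref{eq:S1}), the function
\[ n(t)=1+\|\nabla\ph_t\|_6\qquad\text{satisfies}\qquad\|n\|_{L^2_t}\le C . \]
The Gagliardo-Nirenberg inequality $\|\ph\|_\infty^2\le C\|\ph\|_6\|\nabla\ph\|_6$ then implies
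\begin{equation}\label{eq:G}
\|\ph\|_\infty^2+\|G\|_{H^1}\le Cn .
\end{equation}
In particular, $\ph$ is bounded in $L^4_tL^\infty$ and in the norm
\[ \|f\|_Y=\|f_0\|_{H^1}+\|(i\partial_t+\tfrac12\Delta)f\|_{L^1_tH^1}. \]
By (\ref{eq:S1}), this norm controls those of $L^\infty_tH^1$ and $L^2_tW^{1,6}$.

Let $B_R$ be the ball of radius $R$ around the origin. Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. We write $f^\lo=\chi(-ih\nabla)f$ and $f^\hi=f-f^\lo$, and we put $u=\ph^\lo$. Then $\|u\|_p\le C\|\ph\|_p$ for all $p$. Bernstein's inequalities and the equation $i\partial_tu=-\frac12\Delta u+G^\lo$ give
\begin{equation}\label{eq:u}
\begin{gathered}
\|\ph^\hi\|_2\le Ch,\qquad\|\ph^\hi\|_6\le Chn,\qquad\|\nabla u\|_6\le Cn,\qquad\|\partial_tu\|_2\le C/h,\\
\|\partial_tu\|_6+\|\nabla^2u\|_6+\|\nabla u\|_6^2\le Cn/h .
\end{gathered}
\end{equation}

\medskip
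\noindent{\it The rate $h$.} From now on, $v_t=e^{it\Delta/2}v_0$ denotes a free wave with $\|v_0\|_2=1$ and $\widehat v_0\in C_c^\infty$. Thus $\|v\|_{L^2_tL^6}\le C$. We have $\langle v,\psi\rangle=h\langle Z_v,\alpha\rangle$. Since $Z_v$ is symmetric and $D\bar\gamma$ is the transpose of $\gamma D$, equations (\ref{eq:alpha}) and (\ref{eq:GP}) yield
\begin{equation}\label{eq:diff}
\begin{split}
i\partial_t\langle v,\psi-\ph\rangle=\;&2\langle v,W^h(\psi-\ph)\rangle+2\langle v,(W^h-W)\ph\rangle+h\langle Z_v,\cW\xi\rangle\\
&-2h\tr\bar Z_v\gamma D-\langle v,\cN_0(\ph)\rangle .
\end{split}
\end{equation}
The first line on the right is bounded by $C(\eps+h\|v\|_6+h)$. By Proposition \ref{prop:en} and H\"older's inequality for Schatten norms,
\[ \gamma D=\alpha\bar\alpha D+O_1(h^{-1/2})=Z_\psi\bar Z_\psi(\cV Z_\psi)+O_{6/5}(h^{-1/2}). \]
Since $\sn{Z_v}{6}\le Ch^{1/2}\|v\|_6$, it follows from (\ref{eq:first}) and (\ref{eq:N}) that the second line of (\ref{eq:diff}) is bounded by $C(h+\eps)\|v\|_6$. We integrate up to an arbitrary time in $[0,\tau]$ and take the supremum over $v_0$. This gives $\eps\le Ch+C\tau^{1/2}\eps$. For $T$ small enough, we conclude that
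\begin{equation}\label{eq:rate1}
\eps\le Ch .
\end{equation}

\medskip
\noindent{\it The rate $h^2\ell$.} We now expand around $u$. Let
\[ Z=Z_u,\qquad\zeta=\alpha-Z=Z_{\psi-u}+\xi,\qquad D_0=\cV Z,\qquad D_1=\cV\zeta,\qquad d(t)=\sn{D_1}{6}. \]
From (\ref{eq:schatten}), (\ref{eq:G}), (\ref{eq:u}) and (\ref{eq:rate1}) we obtain
\begin{equation}\label{eq:sizes}
\begin{gathered}
\sn{Z}{6}+h^2\sn{D_0}{6}\le Ch^{1/2},\qquad\sn{Z}{\infty}+h^2\sn{D_0}{\infty}\le C\min\{h^{1/2},hn^{1/2}\},\\
\sn{\zeta}{2}+h^2\sn{D_1}{2}\le Ch^{1/2}.
\end{gathered}
\end{equation}
In particular $d\le Ch^{-3/2}$. The next proposition, proved in Section \ref{sec:fluct}, gains a factor $h$ on average in time. We denote by $\varrho_\sigma(x)=\sigma(x,x)$ the density of a trace class operator $\sigma$.

\begin{proposition}\label{prop:fluct}
If $T$ is small enough, there are Hilbert-Schmidt operators $\beta_t$ and operators $\sigma_t\ge0$ with $\tr\sigma_t\le Ch$ such that, on $[0,\tau]$,
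\begin{equation}\label{eq:dec}
\zeta=\beta+O_2(h^{3/2}),\qquad\gamma=Z\bar Z+\zeta\bar Z+Z\bar\zeta+\sigma+O_{3/2}(h^2),
\end{equation}
and
\begin{equation}\label{eq:disp}
\|d\|_{L^2_t}\le Ch^{-1/2},\qquad\|\beta\|_{L^2_tL^3_XL^2_r}\le Ch^{1/2},\qquad\|\varrho_\sigma\|_{L^4_tL^{6/5}}\le Ch\ell .
\end{equation}
\end{proposition}

We multiply the expansion of $\gamma$ by $D=D_0+D_1$. Since $\zeta\bar Z+Z\bar\zeta+\sigma=O_{3/2}(h)$, we find
\[ \gamma D=Z\bar ZD_0+\Lambda(Z_{\psi-u})+\Lambda(\xi)+\sigma D_0+O_{6/5}(h^{1/2}+hd), \]
where
\begin{equation}\label{eq:Lambda}
\Lambda(A)=A\bar ZD_0+Z\bar AD_0+Z\bar Z(\cV A).
\end{equation}
We insert this into (\ref{eq:diff}) and integrate over $[0,\tau]$. By (\ref{eq:disp}), the remainder contributes at most
\[ Ch^{3/2}\int_0^\tau dt\,\|v\|_6\,(h^{1/2}+hd)\le Ch^2 . \]
With $f=\psi-u=\ph^\hi+(\psi-\ph)$, (\ref{eq:N}) gives
\[ \begin{split}
-2h\tr\bar Z_v\big(Z\bar ZD_0+\Lambda(Z_f)\big)&=\big\langle v,\cN_h(u)+\cN_h(f,u,u)+\cN_h(u,f,u)+\cN_h(u,u,f)\big\rangle\\
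&=\langle v,\cN_h(\ph)\rangle+O\big((\eps+h^2n)\|v\|_6\big).
\end{split} \]
Here we used $\|\ph^\hi\|_2\|\ph^\hi\|_6\le Ch^2n$ for the terms of $\cN_h(\ph)$ that contain $\ph^\hi$ at least twice. The terms with $W^h-W$, $\cW\xi$, $\sigma D_0$ and $\Lambda(\xi)$ are estimated in Lemmas \ref{lm:W} and \ref{lm:exc}. Altogether,
\begin{equation}\label{eq:master}
\Big|\,i\langle v_\tau,\psi_\tau-\ph_\tau\rangle-\int_0^\tau dt\,\langle v,(\cN_h-\cN_0)(\ph)\rangle\Big|\le C\big(h^2+h^2\ell\,\|\ph\|_{L^4_tL^\infty}+\tau^{1/2}\eps\big).
\end{equation}
By Lemma \ref{lm:tri}, the integral on the left is $O(h^2\ell)$. The same bounds hold with $\tau$ replaced by any smaller time. Taking the supremum over $v_0$ and decreasing $T$ once more, we arrive at
\begin{equation}\label{eq:local}
\sup_{0\le t\le T}\|\psi_t-\ph_t\|_2\le Ch^2\ell .
\end{equation}

\medskip
\noindent{\it Long times.} Let $\Phi_t$ be the flow of (\ref{eq:GP}), and let $f,f'$ lie in a fixed bounded subset of $H^1$. By Gronwall's lemma,
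\begin{equation}\label{eq:lip}
\|\Phi_tf-\Phi_tf'\|_2\le\|f-f'\|_2\exp\Big(C\Big|\int_0^tds\,\big(\|\Phi_sf\|_\infty^2+\|\Phi_sf'\|_\infty^2\big)\Big|\Big).
\end{equation}
Applying (\ref{eq:G}) on consecutive intervals, we see that the exponential is at most $Ce^{c|t|}$.

If $W=0$, the exponential is bounded uniformly in $t$, by the following standard argument. The interaction Morawetz inequality \cite{CKSTT} states that $\|\ph\|_{L^4(\bR\times\bR^3)}\le C\sup_t\|\ph_t\|_{H^1}$ for every $H^1$ solution. Interpolation with $L^\infty_tL^6$ bounds $\ph$ in $L^6(\bR;L^{9/2})$. We divide $\bR$ into a bounded number of intervals on which this norm is small. On each of them we combine (\ref{eq:S1}) with
\[ \||\ph|^2\ph\|_{L^{6/5}_tW^{1,18/11}}\le C\|\ph\|_{L^6_tL^{9/2}}^2\|\ph\|_{L^2_tW^{1,6}} . \]
It follows that $\ph$ is bounded in $L^2(\bR;W^{1,6})\subset L^2(\bR;L^\infty)$.

Given $t>0$, let $m=\lceil t/T\rceil$ and $\tau=t/m$. Then
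\[ \psi_t-\ph_t=\sum_{j=1}^m\Big(\Phi_{t-j\tau}\psi_{j\tau}-\Phi_{t-j\tau}\Phi_\tau\psi_{(j-1)\tau}\Big). \]
Each state $\Gamma_{(j-1)\tau}$ satisfies (\ref{eq:en}), so (\ref{eq:local}) gives $\|\psi_{j\tau}-\Phi_\tau\psi_{(j-1)\tau}\|_2\le Ch^2\ell$. All these functions lie in a fixed bounded subset of $H^1$. Hence (\ref{eq:lip}) implies (\ref{eq:main}) and (\ref{eq:main0}). \qed

\section{Proof of Proposition \ref{prop:fluct}}
\label{sec:fluct}

We use (\ref{eq:sizes}) and H\"older's inequality for Schatten norms without further mention.

\medskip
\noindent{\it Step 1: removing the condensate.} We define
\[ \cB=\begin{pmatrix}0&Z\\-\bar Z&0\end{pmatrix},\qquad e^{\cB}=\begin{pmatrix}\cc&\cs\\-\bar\cs&\bar\cc\end{pmatrix},\qquad\cc=\sum_{j\ge0}\frac{(-Z\bar Z)^j}{(2j)!},\quad\cs=\sum_{j\ge0}\frac{(-Z\bar Z)^jZ}{(2j+1)!}. \]
Since $\cB^*=-\cB$, the operator $e^{\cB}$ is unitary. Because of its block form, $\Gamma'=e^{-\cB}\Gamma e^{\cB}$ is again a BCS state. We call its entries $\gamma'$ and $\alpha'$. Multiplying out, we find
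\[ \gamma'=\cc(\gamma-\alpha\bar\alpha)\cc+(\cc\alpha-\cs)(\cc\alpha-\cs)^*-\cs\bar\gamma\bar\cs . \]
Here $\cs\bar\gamma\bar\cs\ge0$ and $\cc\alpha-\cs=\zeta+O_2(h^{3/2})$. Therefore
\begin{equation}\label{eq:gp}
\sn{\alpha'}{2}^2\le\tr\gamma'\le Ch .
\end{equation}
Conversely, $\Gamma=e^{\cB}\Gamma'e^{-\cB}$ means that
\[ \begin{split}
\gamma&=\cs\bar\cs+\cc\alpha'\bar\cs+\cs\bar\alpha'\cc+\cc\gamma'\cc-\cs\bar\gamma'\bar\cs,\\
\alpha&=\cs\bar\cc+\cc\alpha'\bar\cc-\cs\bar\alpha'\cs+F,\qquad F:=-\cc\gamma'\cs-\cs\bar\gamma'\bar\cc .
\end{split} \]
Expanding $\cc$ and $\cs$ and using (\ref{eq:gp}), we obtain
\begin{align}
\zeta&=\alpha'-\tfrac23Z\bar ZZ+F+O_2(h^{5/2}n),\qquad\sn{F}{1}\le Ch^2n^{1/2},\label{eq:zeta1}\\
\zeta&=\alpha'+O_2(h^{3/2}),\label{eq:zeta2}\\
\gamma&=Z\bar Z+\zeta\bar Z+Z\bar\zeta+\gamma'+O_{3/2}(h^2).\label{eq:gamma1}
\end{align}
In (\ref{eq:zeta1}) we used $\sn{Z}{\infty}\le Chn^{1/2}$, and in the other two lines $\sn{Z}{\infty}\le Ch^{1/2}$.

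\medskip
\noindent{\it Step 2: the new generator.} We have $[\cK,\cB]-i\partial_t\cB=\Omega(kZ+Zk-i\partial_tZ)=\Omega(R-D_0)$, where
\[ R=(\cH+\cW)Z-i\partial_tZ=\cW Z_u-Z_{G^\lo}. \]
By (\ref{eq:G}) and (\ref{eq:u}), $\|G^\lo-2Wu-2g|u|^2u\|_2\le Chn$. Together with (\ref{eq:Xi}), this gives the second of the bounds
\[ R=O_2(h^{-1/2}),\qquad R=-2gZ_{|u|^2u}+O_2(h^{1/2}n); \]
the first follows from $\|u\|_2+\|G\|_2\le C$. From (\ref{eq:BCS2}) we get $i\partial_t\Gamma'=[H',\Gamma']$ with
\[ \begin{split}
H'&=\cK+e^{-\cB}\Omega(D)e^{\cB}+\int_0^1d\theta\,e^{-\theta\cB}\,\Omega(R-D_0)\,e^{\theta\cB}\\
&=\cK+\sum_{j\ge0}\frac1{(j+1)!}\ad^j\Omega\big(jD_0+(j+1)D_1+R\big),
\end{split} \]
where $\ad A=[A,\cB]$. There is no difficulty with domains. Indeed, the kernel $Z$ belongs to $C^1_tH^2(\bR^6)$, so that $\Gamma$ and $\cB$ are both differentiable in norm after conjugation with $e^{it\cK}$.

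The terms with odd $j$ are diagonal, and those with even $j$ are off-diagonal. Hence
\[ H'=\begin{pmatrix}k+U&D'\\ \bar D'&-k-\bar U\end{pmatrix} \]
with $U$ self-adjoint and $D'$ symmetric. Summing the series, we find
\begin{equation}\label{eq:U}
\sn{U}{\infty}\le C(n+h^{1/2}d),\qquad\sn{D'}{\infty}\le C(d+h^{-1/2}),
\end{equation}
and, more precisely,
\begin{equation}\label{eq:Dp}
D'=D_1+R-\tfrac13\big(D_0\bar ZZ+2Z\bar D_0Z+Z\bar ZD_0\big)+O_2(h^{1/2}n).
\end{equation}
To check (\ref{eq:Dp}), note that the omitted terms have Hilbert-Schmidt norm at most
\[ C\sn{Z}{\infty}^2\big(\sn{Z}{6}^2\sn{D_0}{6}+\sn{D_1}{2}+\sn{R}{2}\big)\le Ch^2n\cdot h^{-3/2}. \]
With $J=\gamma'D'+D'\bar\gamma'$, the equations for the entries of $\Gamma'$ are
\begin{equation}\label{eq:entries}
\begin{split}
i\partial_t\gamma'&=[k+U,\gamma']+D'\bar\alpha'-\alpha'\bar D',\\
i\partial_t\alpha'&=(k+U)\alpha'+\alpha'(k+\bar U)+D'-J .
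\end{split}
\end{equation}
By (\ref{eq:gp}) and (\ref{eq:U}), $J=O_1(h^{1/2}+hd)$.

\medskip
\noindent{\it Step 3: the equation for $\alpha'$.} We insert (\ref{eq:Dp}) into (\ref{eq:entries}), and we use (\ref{eq:zeta1}) in $D_1=\cV\zeta$. This gives
\[ i\partial_t\alpha'=\cH\alpha'+S+\cV F+O_2(h^{1/2}n+hd), \]
with the source
\[ S=-2gZ_{|u|^2u}-\tfrac23\cV(Z\bar ZZ)-\tfrac13\big(D_0\bar ZZ+2Z\bar D_0Z+Z\bar ZD_0\big). \]
By (\ref{eq:schatten}) and (\ref{eq:u}),
\[ \sn{S}{2}\le Ch^{-1/2},\qquad\sn{\partial_tS}{2}\le Ch^{-1/2}\|\partial_tu\|_2\|u\|_\infty^2\le Ch^{-3/2}n . \]
The leading part of $PS$ cancels. Indeed, (\ref{eq:first}) shows that, for all $f\in L^2$,
\[ h\langle Z_f,S\rangle=\big(-2+\tfrac23+\tfrac43\big)g\,\langle f,|u|^2u\rangle+O(hn\|f\|_2)=O(hn\|f\|_2), \]
and so $PS=O_2(h^{1/2}n)$. To remove $QS$, we use that $\cH^{-1}Q$ has norm at most $h^2/\kappa$, by (\ref{eq:gap}). We set
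\[ \beta=\alpha'+\cH^{-1}QS=\alpha'+O_2(h^{3/2}). \]
With (\ref{eq:zeta2}), this proves the first claim in (\ref{eq:dec}). Since $\cH^{-1}Q\partial_tS=O_2(h^{1/2}n)$, we have
\[ i\partial_t\beta=\cH\beta+\cV F+O_2(h^{1/2}n+hd),\qquad\sn{\beta_0}{2}\le Ch^{1/2}. \]
We apply Proposition \ref{prop:str}. As $\|F\|_{L^{4/3}_t\fS_1}\le Ch^2$, it yields
\begin{equation}\label{eq:beta}
\|\beta\|_{L^2_tL^3_XL^2_r}+h\|\cV\beta\|_{L^2_t\fS_6}+\ell^{-1/2}\|\beta\|_{L^8_tL^{12/5}_xL^2_y}\le Ch^{1/2}+ChT^{1/2}\|d\|_{L^2_t}.
\end{equation}
On the other hand, $d\le\sn{\cV\beta}{6}+Ch^{-1/2}$. Hence $\|d\|_{L^2_t}\le Ch^{-1/2}+CT^{1/2}\|d\|_{L^2_t}$, and we already know that this norm is finite. For small $T$ we obtain the first bound in (\ref{eq:disp}). The right side of (\ref{eq:beta}) is then at most $Ch^{1/2}$, which gives the second.

\medskip
\noindent{\it Step 4: the equation for $\gamma'$.} Let $\rho=\gamma'-\alpha'\bar\alpha'$. Then $\rho\ge0$ and $\tr\rho\le Ch$. The terms $D'\bar\alpha'-\alpha'\bar D'$ of (\ref{eq:entries}) drop out of the equation for $\rho$:
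\[ i\partial_t\rho=[k+U,\rho]+J\bar\alpha'-\alpha'\bar J=[-\Delta,\rho]+O_1(hn+h^{3/2}d). \]
The error has norm $O(h)$ in $L^1_t\fS_1$. For trace class $A$, the singular value decomposition and (\ref{eq:S1}) with the exponents $(8,12/5)$ show that the density of $e^{it\Delta}Ae^{-it\Delta}$ has norm at most $C\sn{A}{1}$ in $L^4_tL^{6/5}$. Duhamel's formula therefore gives $\|\varrho_\rho\|_{L^4_tL^{6/5}}\le Ch$.

We put $\sigma=\rho+\beta\beta^*$. Then $\sigma\ge0$ and $\sigma=\gamma'+O_1(h^2)$. Thus $\tr\sigma\le Ch$, and (\ref{eq:gamma1}) implies the second claim in (\ref{eq:dec}). Finally, by (\ref{eq:beta}),
\[ \|\varrho_\sigma\|_{L^4_tL^{6/5}}\le Ch+\|\beta\|_{L^8_tL^{12/5}_xL^2_y}^2\le Ch\ell , \]
which is the last bound in (\ref{eq:disp}). \qed

\section{Control of error terms}
\label{sec:err}

Here we prove the three lemmas used in Section \ref{sec:proof}, keeping the notation introduced there.

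\begin{lemma}\label{lm:W}
We have
\[ \Big|\int_0^\tau dt\,\langle v,(W^h-W)\ph\rangle\Big|\le Ch^2,\qquad h\int_0^\tau dt\,|\langle Z_v,\cW\xi\rangle|\le Ch^2 . \]
\end{lemma}

\begin{proof}
The function $W^h-W$ is obtained from $W$ by the Fourier multiplier $\int dr\,\alpha_*^2(r)(\cos(hp\cdot r/2)-1)$, which is $O(h^2p^2)$. Hence $W^h-W=h^2(1-\Delta)\Theta$ with $\|\Theta\|_{H^1}\le C$. We have $|\int\Theta\bar v\ph|\le\|\Theta\|_3\|v\|_2\|\ph\|_6\le C$. For the term with $\Delta\Theta$, we use the identity
\[ i\partial_t(\bar v\ph)=\tfrac12\Delta(\bar v\ph)-\nabla\cdot(\bar v\nabla\ph)+\bar vG . \]
It implies
\[ \frac12\int(\Delta\Theta)\bar v\ph=i\partial_t\int\Theta\bar v\ph-\int\bar v\,\nabla\Theta\cdot\nabla\ph-\int\Theta\bar vG . \]
The time integral of the first term on the right is bounded. The other two terms are at most $\|v\|_6(\|\nabla\Theta\|_2\|\nabla\ph\|_3+\|\Theta\|_3\|G\|_2)\le Cn\|v\|_6$. This proves the first bound.

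For the second, note that $\xi=Q\zeta=Q\beta+O_2(h^{3/2})$ and that $QZ_{2Wv}=0$. By (\ref{eq:Xi}),
\[ h|\langle Z_v,\cW\xi\rangle|\le h|\langle v(X)\Xi,Q\beta\rangle|+Ch^2\le Ch^{3/2}\|v\|_6\|\beta\|_{L^3_XL^2_r}+Ch^2 . \]
The claim follows from (\ref{eq:disp}).
\end{proof}

\begin{lemma}\label{lm:exc}
With $\Lambda$ as in (\ref{eq:Lambda}), we have
\[ h\int_0^\tau dt\,|\tr\bar Z_v\sigma D_0|\le Ch^2\ell\,\|\ph\|_{L^4_tL^\infty},\qquad h\Big|\int_0^\tau dt\,\tr\bar Z_v\Lambda(\xi)\Big|\le Ch^2 . \]
\end{lemma}

\begin{proof}
Since $\sigma\ge0$, we have $|\sigma(x,y)|\le\varrho_\sigma^{1/2}(x)\varrho_\sigma^{1/2}(y)$. Therefore
\[ \begin{split}
|\tr\bar Z_v\sigma D_0|&\le\|u\|_\infty\int drdr'\,\alpha_*(r)|(V\alpha_*)(r')|\int dx\,|v(x+hr/2)|\,\varrho_\sigma^{1/2}(x+hr)\varrho_\sigma^{1/2}(x+hr')\\
&\le C\|\ph\|_\infty\|v\|_6\|\varrho_\sigma\|_{6/5}.
\end{split} \]
H\"older's inequality in time and (\ref{eq:disp}) give the first bound.

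The second bound comes from the fast oscillation of $\xi$. We write
\[ h\tr\bar Z_v\Lambda(\xi)=\langle hZ_v\bar D_0Z,\xi\rangle+\overline{\langle hD_0Z_{\bar v}Z,\xi\rangle}+\langle h\cV(Z\bar ZZ_v),\xi\rangle . \]
Put $v^+=v$ and $v^-=\bar v$. Each of the three scalar products has the form $\langle b,\xi\rangle$ with $b=b(v^\pm,u_1,u_2)$, where $u_1,u_2\in\{u,\bar u\}$ and $b(\cdot,\cdot,\cdot)$ is a trilinear map that commutes with translations. By (\ref{eq:schatten}),
\begin{equation}\label{eq:b}
\sn{b(f_0,f_1,f_2)}{2}\le C\min\big\{h^{1/2}\|f_0\|_6,\ h^{-1/2}\|f_0\|_2\big\}\|f_1\|_6\|f_2\|_6 .
\end{equation}
By (\ref{eq:gap}), both operators $\cH\pm\frac12\Delta_X$ are bounded below by $\kappa h^{-2}$ on the range of $Q$. Choosing the same sign as in $v^\pm$, we set $\eta=(\cH\pm\frac12\Delta_X)^{-1}\xi$. Proposition \ref{prop:en} and (\ref{eq:xi}) give
\[ \eta=O_2(h^{5/2}),\qquad\nabla_X\eta=O_2(h^{3/2}),\qquad\xi=(i\partial_t\pm\tfrac12\Delta_X)\eta+O_2(h^{3/2}). \]
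We insert the last formula and integrate by parts. By (\ref{eq:b}), the remainder and the boundary terms contribute $O(h^2)$. Thus
\[ \int_0^\tau dt\,\langle b,\xi\rangle=\int_0^\tau dt\,\big\langle(i\partial_t\pm\tfrac12\Delta_X)b,\eta\big\rangle+O(h^2). \]
Let $\partial_t'$ and $\nabla'$ denote the derivatives that act, by the Leibniz rule, only on the last two arguments of $b$. Since $(i\partial_t\pm\frac12\Delta)v^\pm=0$, we have
\[ (i\partial_t\pm\tfrac12\Delta_X)b=(i\partial_t'\mp\tfrac12\nabla'\cdot\nabla')b\pm\nabla_X\cdot\nabla'b . \]
By (\ref{eq:b}) and (\ref{eq:u}), the first term on the right is $O_2(h^{-1/2}n\|v\|_6)$, while $\nabla'b=O_2(h^{1/2}n\|v\|_6)$. After moving $\nabla_X$ onto $\eta$, we see that the integrand is at most $Ch^2n\|v\|_6$.
\end{proof}

\begin{lemma}\label{lm:tri}
For all $f_1,f_2,f_3$ with finite $Y$-norm,
\[ \Big|\int_0^\tau dt\,\langle v,(\cN_h-\cN_0)(f_1,f_2,f_3)\rangle\Big|\le Ch^2\ell\,\|f_1\|_Y\|f_2\|_Y\|f_3\|_Y . \]
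\end{lemma}

\begin{proof}
We normalize $\|f_j\|_Y=1$ and split $f_j=f_j^\lo+f_j^\hi$. We have
\[ \|f_j^\hi\|_{L^\infty_tL^2}+\|f_j^\hi\|_{L^2_tL^6}\le Ch,\qquad\|\nabla^2f_j^\lo\|_{L^2_tL^6}\le C/h . \]
By (\ref{eq:N}), terms with two or three high factors are $O(h^2)$.

Consider a term with at most one high factor. As $v$ and the low factors have compact Fourier support, the function $s\mapsto\langle v,\cN_s(\cdot,\cdot,\cdot)\rangle$ is smooth. It is even, because $\mu$ is even. We apply Taylor's formula to second order and recall that $|\mu|$ has finite second moments. It then suffices to bound by $C\ell$ every integral
\[ \int_0^\tau dt\int dX\,\bar v\,(\partial^{a_1}q_1)(\partial^{a_2}q_2)(\partial^{a_3}q_3),\qquad|a_1|+|a_2|+|a_3|=2, \]
where $q_1,q_2,q_3$ are arbitrary fixed translates of the three factors, in any order. One of them carries a complex conjugation, which plays no role below and which we suppress.

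If the derivatives fall on different factors, we estimate these in $L^2_tL^6$ and $L^\infty_tL^2$, the third factor in $L^\infty_tL^6$, and $v$ in $L^2_tL^6$. The result is $O(1)$. Suppose next that both derivatives fall on $q_1$. If $q_2$ or $q_3$ is high, then $q_1$ is low, and the same exponents give $Ch^{-1}\cdot h$.

There remains the case in which $q_2$ and $q_3$ are low. Let $q_j=\sum_Nq_{j,N}$, with $N=1,2,4,\dots$, be a Littlewood-Paley decomposition. Here $q_{j,N}$ has frequencies $N/2\le|p|\le2N$, or $|p|\le2$ if $N=1$. Put $c_{j,N}=\|q_{j,N}\|_Y$. Minkowski's inequality gives $\sum_Nc_{j,N}^2\le C$. For $j=2,3$ only $O(\ell)$ pieces are non-zero, so that
\begin{equation}\label{eq:log}
\sum_Nc_{j,N}\le C\ell^{1/2},\qquad j=2,3 .
\end{equation}
In the term containing $\partial^{a_1}q_{1,N}$ we write
\[ q_2q_3=q_2^<q_3^<+(q_2-q_2^<)q_3+q_2^<(q_3-q_3^<),\qquad q_j^<=\sum_{M\le N/32}q_{j,M}. \]
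We have $\|\nabla^2q_{1,N}\|_{L^\infty_tL^2}\le CNc_{1,N}$ and $\|q_{j,M}\|_{L^2_tL^6}\le CM^{-1}c_{j,M}$. By Schur's test, the last two products contribute in total at most
\[ C\sum_N\sum_{M>N/32}\frac NM\,c_{1,N}(c_{2,M}+c_{3,M})\le C . \]
The first product has frequencies $|p|\le N/8$. In this term we may therefore replace $v$ by its part $v^N$ with frequencies $N/4\le|p|\le4N$. By Duhamel's formula, the $q_{j,M}$ are superpositions of free waves cut off in time, with total $H^1$-norm $c_{j,M}$. The bilinear estimate (\ref{eq:S2}) and (\ref{eq:log}) thus give
\[ \|(\nabla^2q_{1,N})\,q_2^<\|_{L^2_tL^2}\le C\ell^{1/2}N^{1/2}c_{1,N},\qquad\|v^Nq_3^<\|_{L^2_tL^2}\le C\ell^{1/2}N^{-1/2}\|v_0^N\|_2 . \]
We multiply these bounds and sum over $N$. By the Cauchy-Schwarz inequality, the sum is at most $C\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
\label{sec:sharp}

We first check that every $f$ in a bounded subset of $H^1$ occurs as $\psi_0$. We use a trial state of the type introduced in \cite{HS}, namely
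\[ \alpha=Z_f,\qquad\gamma=\alpha\bar\alpha+2(\alpha\bar\alpha)^2 . \]
Since $\gamma\alpha=\alpha\bar\gamma$, the operator $\Gamma-\Gamma^2$ is block diagonal, with entries $\gamma-\gamma^2-\alpha\bar\alpha$ and its conjugate. These are non-negative for small $h$, because $\sn{\alpha}{\infty}\le Ch^{1/2}$. Hence $0\le\Gamma\le1$, and $\tr\gamma\le C/h$. The equation $\alpha_*=-(-2\Delta+E_b)^{-1}V\alpha_*$ shows that $\nabla\alpha_*\in L^{4/3}$. By (\ref{eq:schatten}), both $\alpha$ and $h\nabla_x\alpha=Z(f,\nabla\alpha_*)+\frac h2Z_{\nabla f}$ are $O_4(h^{1/4})$. Therefore all three terms on the right of (\ref{eq:enid}) are $O(h)$, and (\ref{eq:en}) holds with $K$ independent of $h$.

\medskip

Next we choose $f$. Since $\int\mu=2g>0$, the Riemann-Lebesgue lemma allows us to fix $\nu\ge1$ such that
\[ c_\nu=\int dydz\,\mu(y,z)\big(e^{i\nu y_3}+e^{i\nu z_3}-2\big)\ne0 . \]
We set
\[ N=\nu/h,\qquad M=h^{-1/4},\qquad\tau=1/N . \]
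Let $\widehat\omega\in C_c^\infty(-1/2,1/2)$ be even, non-negative and not identically zero. Then $\omega>0$ on $[-2,2]$. For $x=(x',x_3)\in\bR^2\times\bR$, we define
\[ a(x)=\omega(x_3)\Big(\int_{|p|\le1}dp\,e^{ip\cdot x'}+\frac1{\sqrt{\log M}}\int_{1<|p|\le M}\frac{dp}{|p|^2}\,e^{ip\cdot x'}\Big). \]
The second term is a Fourier version of Moser's two-dimensional function \cite{Mos}. The support of $\widehat a$ lies in $B_{2M}$, and
\begin{equation}\label{eq:a}
\|a\|_{H^1}\le C,\qquad\|\widehat a\|_1\le C\ell^{1/2},\qquad a(x)\ge c\,\ell^{1/2}\ \text{ for }|x'|\le1/M,\ |x_3|\le2 .
\end{equation}
Fix $\vartheta$ with $\|\vartheta\|_2=1$ and $\widehat\vartheta\in C_c^\infty(B_1)$. Being analytic, $\vartheta$ does not vanish identically on $B_1$. We put
\[ \theta(x)=M^{3/2}\vartheta(Mx),\qquad v_0=e^{iNx_3}\theta,\qquad f=a+N^{-1}v_0 . \]
Then $\|f\|_{H^1}\le C$. We denote by $a_t,\theta_t,v_t,f_t$ the free evolutions under $e^{it\Delta/2}$. By Galilean invariance,
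\[ v_t(x)=e^{iNx_3-iN^2t/2}\,\theta_t(x-Nte_3). \]

We apply (\ref{eq:master}) with $\psi_0=f$ and with this $v$ and $\tau$. By (\ref{eq:G}), the difference $\ph_t-f_t$ has $Y$-norm at most $C\tau^{1/2}$. Since the $Y$-norm controls that of $L^4_tL^\infty$, and $\|f_t\|_\infty\le C\|\widehat f\|_1\le C\ell^{1/2}$, we get
\[ \|\ph\|_{L^4_tL^\infty}\le C\tau^{1/4}\ell^{1/2}\to0\qquad(h\to0). \]
Together with (\ref{eq:local}), this shows that the right side of (\ref{eq:master}) is $o(h^2\ell)$. Lemma \ref{lm:tri} lets us replace $\ph_t$ by $f_t$ on the left side, with an error $O(\tau^{1/2}h^2\ell)$. Hence
\begin{equation}\label{eq:low1}
\|\psi_\tau-\ph_\tau\|_2\ge\Big|\int_0^\tau dt\,\langle v_t,(\cN_h-\cN_0)(f_t)\rangle\Big|-o(h^2\ell).
\end{equation}

We expand $f_t=a_t+N^{-1}v_t$. Because $M\ll N$, the Fourier supports allow only the terms with arguments $(v,a,a)$, $(a,a,v)$ and $(v,v,v)$. The last one contributes at most $C\tau N^{-3}\sup_t\|\theta_t\|_4^4\le Ch^4M^3$. In the other two, the shifts of $v_t$ produce the phases $e^{i\nu y_3}$ and $e^{i\nu z_3}$. All remaining shifts, as well as the time dependence of $a_t$ and $\theta_t$, are negligible: for $t\le\tau$, we have $tM^2+hM|y|\le h^{1/2}(1+|y|)$, and so
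\[ \|\theta_t(\cdot+hy)-\theta\|_2+\ell^{-1/2}\|a_t(\cdot+hy)-a\|_\infty\le Ch^{1/2}(1+|y|). \]
With $s=Nt$, the integral in (\ref{eq:low1}) therefore equals
\[ \frac{c_\nu}{N^2}\int_0^1ds\int dx\,|\theta(x-se_3)|^2|a(x)|^2+O(h^{5/2}\ell). \]
Restricting to $|x-se_3|\le1/M$ and using (\ref{eq:a}), we see that the double integral is at least $c\,\ell$. This proves that, for small $h$,
\[ \|\psi_\tau-\ph_\tau\|_2\ge c\,h^2\ell . \]

It remains to transfer this bound to the interval $I$. Let $t$ be the left endpoint of $I$, so that $t+\tau\in I$ for small $h$. Applying (\ref{eq:lip}) to $\Phi_{-t}$, we find $\|\Phi_t\psi_\tau-\ph_{t+\tau}\|_2\ge2c'h^2\ell$ for some $c'>0$. Consequently,
\[ \|\psi_{t+\tau}-\ph_{t+\tau}\|_2\ge c'h^2\ell\qquad\text{or}\qquad\|\psi_{t+\tau}-\Phi_t\psi_\tau\|_2\ge c'h^2\ell . \]
In the first case, the state constructed above has the required property. In the second case we take $\Gamma_\tau$, which also satisfies (\ref{eq:en}), as the initial state. \qed

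\appendix

\section{Strichartz Estimates}
\label{sec:strich}

We first state the known results that we use. A pair $(q,p)$ is admissible if $2\le p\le6$ and $2/q+3/p=3/2$. For admissible pairs $(q,p)$ and $(\tilde q,\tilde p)$, Keel and Tao \cite{KT} proved that, on any time interval containing $0$,
\begin{equation}\label{eq:S1}
\|f\|_{L^q_tL^p}\le C\big(\|f_0\|_2+\|(i\partial_t+\tfrac12\Delta)f\|_{L^{\tilde q'}_tL^{\tilde p'}}\big).
\end{equation}
The factor $\frac12$ may be replaced by any positive constant. By Minkowski's inequality, (\ref{eq:S1}) also holds for functions with values in an $L^2$-space. If $\widehat f_1$ is supported in $|p|\le2M$ and $\widehat f_2$ in $|p|\ge N/4$, with $M\le N/32$, then Bourgain's bilinear estimate (\cite{Bou}; see \cite{KV} for general dimension) reads
\begin{equation}\label{eq:S2}
\|(e^{it\Delta/2}f_1)(e^{it\Delta/2}f_2)\|_{L^2(\bR\times\bR^3)}\le CMN^{-1/2}\|f_1\|_2\|f_2\|_2 .
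\end{equation}
We also need the following four facts.
\begin{itemize}
\item Christ and Kiselev \cite{CK}: if an integral operator in time is bounded from $L^{q_1}_t$ to $L^{q_2}_t$, with values in Banach spaces and $q_1<q_2$, then so is its retarded part. The norm increases at most by a factor depending on $q_1,q_2$.
\item Kenig, Ruiz and Sogge \cite{KRS}: $\|(-2\Delta-z)^{-1}\|_{L^{6/5}\to L^6}\le C$, uniformly in $z\notin[0,\infty)$.
\item Goldberg and Schlag \cite[Theorem 1]{GS}: let $V\in L^{3/2}\cap L^p$ be real, with $p>3/2$, and let $\lambda_0>0$. Then $\|(-2\Delta+V-z)^{-1}\|_{L^{4/3}\to L^4}$ is bounded uniformly for $\re z\ge\lambda_0$ and $0<\im z<1$.
\item Kato smoothing \cite[Theorems XIII.25 and XIII.30]{RS}: let $L$ be self-adjoint, $A$ bounded and $I$ an interval. If $\|A(L-z)^{-1}A^*\|\le C_0$ for $\re z\in I$ and $0<\im z<1$, then $\int_\bR dt\,\|Ae^{-itL}\one_I(L)f\|^2\le CC_0\|f\|^2$.
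\end{itemize}

The purpose of this appendix is to prove the following estimate for the two-body evolution. We write $\cX=L^8_tL^{12/5}_xL^2_y$.

\begin{proposition}\label{prop:str}
Assume Condition 1, and let $h$ be small and $\tau\le1$. If $i\partial_tA=\cH A+E+\cV F$ on $[0,\tau]$, then
\[ \begin{split}
\|A\|_{L^2_tL^3_XL^2_r}&+h\|\cV A\|_{L^2_t\fS_6}+\ell^{-1/2}\|A\|_{\cX}\\
&\le C\big(\sn{A_0}{2}+\|E\|_{L^1_t\fS_2}+h^{-3/2}\|F\|_{L^{4/3}_t\fS_1}\big).
\end{split} \]
\end{proposition}

The main difficulty is that nothing is assumed about $L_1=-2\Delta+V$ at zero energy. Since $L_s$ is unitarily equivalent to $s^{-2}L_1$, we have to understand $L_s$ at energies of order one as $s\to0$. We will use that $\|V_s\|_{3/2}$ does not depend on $s$, while
\begin{equation}\label{eq:tail}
\|V_s\|_{L^{3/2}(|r|\ge\delta)}\to0\qquad\text{as }s\to0,\text{ for every }\delta>0 .
\end{equation}

We begin with two elliptic estimates. Let $0<\delta\le1$ and $\mathcal A_\delta=\{\delta/2<|r|<3\}$. If $s$ is small, depending on $\delta$, then for $b\in H^2$
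\begin{equation}\label{eq:cacc}
\|\nabla b\|_{L^2(\delta\le|r|\le2)}\le C_\delta\big(\|b\|_{L^2(\mathcal A_\delta)}+\|L_sb\|_{L^2(\mathcal A_\delta)}\big).
\end{equation}
To see this, take a real $\phi\in C_c^\infty(\mathcal A_\delta)$ equal to one on $\delta\le|r|\le2$, and write
\[ \re\langle\phi^2b,L_sb\rangle=2\|\nabla(\phi b)\|_2^2-2\|b\nabla\phi\|_2^2+\int V_s|\phi b|^2 . \]
By (\ref{eq:tail}) and Sobolev's inequality, the last term is absorbed by the first.

Secondly, $V_s$ is compact from $\dot H^1$ to $\dot H^{-1}$, so that $L_s:\dot H^1\to\dot H^{-1}$ is a Fredholm operator. Let $\Pi_s$ be the $\dot H^1$-orthogonal projection onto its kernel. Then
\begin{equation}\label{eq:fred}
\|(1-\Pi_s)b\|_6\le C\|L_sb\|_{6/5}.
\end{equation}
By scaling, neither the constant nor the finite rank of $\Pi_s$ depends on $s$.

\begin{lemma}\label{lm:lap}
There are $s_0,C>0$ such that $\|\one_{B_3}(L_s-z)^{-1}\one_{B_3}\|\le C$ whenever $0<s\le s_0$, $1\le\re z\le4$ and $0<\im z<1$.
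\end{lemma}

\begin{proof}
Otherwise there are $s_j\to0$, $z_j\to z$ and $b_j\in H^2$ with
\[ (L_{s_j}-z_j)b_j=f_j,\qquad\operatorname{supp}f_j\subset\overline{B_3},\qquad\|f_j\|_2\to0,\qquad\|b_j\|_{L^2(B_3)}=1 . \]
Taking the imaginary part of $\langle b_j,f_j\rangle$, we find
\begin{equation}\label{eq:flux}
(\im z_j)\|b_j\|_2^2\to0 .
\end{equation}
In particular, $z\in[1,4]$.

We first show that, along a subsequence, $b_j\to0$ away from the origin. For $0<\delta\le1$, let $\chi_\delta=\chi(\cdot/\delta)$ and $b_j^\delta=(1-\chi_\delta)b_j$. Then
\begin{equation}\label{eq:out}
(-2\Delta-z_j)b_j^\delta=-V_{s_j}b_j^\delta+q_j^\delta,\qquad q_j^\delta=(1-\chi_\delta)f_j+2[\Delta,\chi_\delta]b_j .
\end{equation}
The functions $q_j^\delta$ are supported in $\overline{B_3}$, and for fixed $\delta$ they are bounded in $L^2$ by (\ref{eq:cacc}). The Kenig-Ruiz-Sogge inequality and (\ref{eq:tail}) imply that $b_j^\delta$ is bounded in $L^6$ and that $V_{s_j}b_j^\delta\to0$ in $L^{6/5}$. Thus $b_j^\delta$ is bounded in $W^{2,6/5}_{\rm loc}$. Passing to a subsequence, we obtain $b_j\to b$ in $L^2_{\rm loc}(\bR^3\setminus\{0\})$, and $q_j^1\rightharpoonup q$ weakly in $L^2$.

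The limit $b$ belongs to $L^2_{\rm loc}(\bR^3)$ and solves $(-2\Delta-z)b=0$ away from the origin. Hence $(-2\Delta-z)b$ is a distribution in $H^{-2}_{\rm loc}$ supported at one point, and so it is a multiple of the delta function. From (\ref{eq:out}) and the explicit kernel of the free resolvent, we also get $(1-\chi)b=(-2\Delta-z-i0)^{-1}q$. Thus $b$ satisfies the outgoing radiation condition. By uniqueness of outgoing solutions,
\[ b(r)=c_0\,e^{i\lambda|r|}/|r|,\qquad\lambda=\sqrt{z/2}, \]
for some $c_0\in\mathbb C$. By (\ref{eq:out}) and (\ref{eq:flux}), $\im\langle b_j^1,q_j^1\rangle=-(\im z_j)\|b_j^1\|_2^2\to0$. Green's formula on $B_3$ then gives
\[ 0=\im\langle(1-\chi)b,q\rangle=-2\im\int_{\partial B_3}\bar b\,\frac{\partial b}{\partial|r|}=-8\pi\lambda|c_0|^2 . \]
Therefore $b=0$.

It remains to rule out concentration at the origin. Let $w_j=\chi b_j$. Since $b_j\to0$ in $L^2(\mathcal A_\delta)$ for every $\delta$, we have $\|w_j\|_2\to1$ and, by H\"older's inequality on small balls, $\|w_j\|_{6/5}\to0$. By (\ref{eq:cacc}),
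\[ e_j:=(L_{s_j}-z_j)w_j=\chi f_j-2[\Delta,\chi]b_j\to0\qquad\text{in }L^2 . \]
Both $w_j$ and $e_j$ are supported in $B_2$. Hence $\|L_{s_j}w_j\|_{6/5}\to0$, and (\ref{eq:fred}) shows that $w_j-\Pi_{s_j}w_j\to0$ in $L^2(B_2)$. Since $\Pi_{s_j}w_j$ lies in the kernel of $L_{s_j}$, we conclude that
\[ 0=\langle\Pi_{s_j}w_j,L_{s_j}w_j\rangle=\langle\Pi_{s_j}w_j,z_jw_j+e_j\rangle\to z . \]
This contradicts $z\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:str}]
In the first four steps we take $E=F=0$, and we drop the constant $E_b/h^2$ from $\cH$. The estimate (\ref{eq:S1}) in the variable $X$ gives
\begin{equation}\label{eq:SX}
\|A\|_{L^q_tL^p_XL^2_r}\le C\sn{A_0}{2}
\end{equation}
for every admissible pair. The choice $(q,p)=(4,3)$ controls the first of the three norms.

\medskip
\noindent{\it Step 1: two bounds for the norm of $\cX$.} Suppose that $i\partial_tB=(-\Delta_x-\Delta_y)B+\omega(r)B'$. Then
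\begin{equation}\label{eq:X1}
\|B\|_{\cX}\le C\big(\sn{B_{t=0}}{2}+\|\omega\|_3\|B'\|_{L^2_t\fS_2}\big).
\end{equation}
This follows by the argument of Rodnianski and Schlag \cite{RoS}. For $B'=0$ it is (\ref{eq:S1}) in the variable $x$. The endpoint case of (\ref{eq:S1}) in the variable $r$ bounds the Hilbert-Schmidt norm of $\int dt\,e^{-it(\Delta_x+\Delta_y)}\omega B'_t$ by $C\|\omega\|_3\|B'\|_{L^2_t\fS_2}$. Since $2<8$, the Christ-Kiselev lemma gives (\ref{eq:X1}).

Next, let $p=12/5$, and let $\mathcal T$ be an operator in the variable $r$. Assume that $\mathcal T$ is Hilbert-Schmidt, or that it maps $L^2$ boundedly into the functions in $L^6$ that vanish outside the ball of radius $2$. Then
\begin{equation}\label{eq:X2}
\|\mathcal TB\|_{L^p_xL^2_y}\le\|\mathcal TB\|_{L^2_rL^p_X}\le C\|B\|_{L^p_XL^2_r},
\end{equation}
where $C$ depends only on the corresponding norm of $\mathcal T$. The first inequality is Minkowski's, since $X=x-r/2$. For Hilbert-Schmidt $\mathcal T$, the second follows from $|\mathcal TB(X,r)|\le\|\mathcal T(r,\cdot)\|_2\|B(X,\cdot)\|_2$. In the other case, H\"older's inequality bounds the middle term by $C\|\mathcal TB\|_{L^p_{X,r}}\le C\|\mathcal TB\|_{L^p_XL^6_r}$.

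\medskip
\noindent{\it Step 2: high energies.} We fix $s_0$ so small that Lemma \ref{lm:lap} and (\ref{eq:cacc}) with $\delta=1$ hold for $s\le s_0$, and that $\|V_s\|_{L^{3/2}(|r|\ge1)}$ is smaller than an absolute constant, to be used in Step 4. We assume $h\le s_0$.

Suppose that $A_0$ has spectral support in $[s_0^2/h^2,\infty)$ with respect to $L_h$. Since $|V|^{1/2}\in L^4$, the theorem of Goldberg and Schlag and Kato smoothing apply to $L_1$ on $[s_0^2,\infty)$. After rescaling, they give
\[ \||V_h|^{1/2}A\|_{L^2_t\fS_2}\le C\sn{A_0}{2}. \]
Hence $h\|\cV A\|_{L^2_t\fS_2}\le C\sn{A_0}{2}$. Moreover, (\ref{eq:X1}) with $\omega=|V_h|^{1/2}$ gives $\|A\|_{\cX}\le C\sn{A_0}{2}$.

\medskip
\noindent{\it Step 3: the second norm at low energies.} Suppose now that $A_0$ has spectral support in $(-\infty,s_0^2/h^2]$. On this spectral subspace of $L^2_r$ we have $\|b\|_6\le C\|\nabla b\|_2\le Ch^{-1}\|b\|_2$, because $V$ is bounded. By (\ref{eq:schatten}),
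\[ \sn{\cV A}{6}\le\|V_h\|_{3/2}\|A\|_{L^6_{X,r}}\le Ch^{-1}\|A\|_{L^6_XL^2_r}. \]
We use (\ref{eq:SX}) with $(q,p)=(2,6)$. Together with Step 2, this shows that, for every $A_0$,
\begin{equation}\label{eq:VA}
\|\cV A\|_{L^2_t\fS_6}\le Ch^{-1}\sn{A_0}{2}.
\end{equation}

\medskip
\noindent{\it Step 4: the third norm at low energies.} We divide the spectrum of $L_h$ into $(-\infty,0)$, the interval $[0,1]$, the intervals $(4^j,4^{j+1}]$ with $j\ge0$ and $2^jh\le s_0$, and a remainder that is covered by Step 2. There are $O(\ell)$ pieces. By orthogonality and the Cauchy-Schwarz inequality, it suffices to prove $\|A\|_{\cX}\le C\sn{A_0}{2}$ for each piece, with a uniform constant.

Since $V\in L^{3/2}$, the projection $\one_{(-\infty,0)}(L_h)$ has a finite rank, which is independent of $h$. For this piece the claim follows from (\ref{eq:X2}) and (\ref{eq:SX}).

For the piece $(4^j,4^{j+1}]$, we multiply lengths by $2^j$ and times by $4^j$. This leaves the ratio $\|A\|_{\cX}/\sn{A_0}{2}$ unchanged. It replaces $L_h$ by $L_s$, with $s=2^jh\le s_0$, and the spectral support by $(1,4]$. Lemma \ref{lm:lap} and Kato smoothing give
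\begin{equation}\label{eq:loc}
\|\one_{B_3}(r)A\|_{L^2_t\fS_2}+\|\one_{B_3}(r)L_sA\|_{L^2_t\fS_2}\le C\sn{A_0}{2}.
\end{equation}
For the piece $[0,1]$ we do not rescale, and we put $s=h$. Then (\ref{eq:loc}) holds simply because $\tau\le1$. In both cases we split $A=\chi(r)A+A^{\rm out}$.

The outer part vanishes for $|r|\le1$ and solves
\[ i\partial_tA^{\rm out}=(-\Delta_x-\Delta_y)A^{\rm out}+V_sA^{\rm out}-2[\Delta_r,\chi]A . \]
The commutator term is supported in $|r|\le2$. By (\ref{eq:cacc}) and (\ref{eq:loc}), its norm in $L^2_t\fS_2$ is at most $C\sn{A_0}{2}$. The endpoint case of (\ref{eq:S1}) in the variable $r$ gives
\[ \|A^{\rm out}\|_{L^2_tL^6_rL^2_X}\le C\sn{A_0}{2}+C\|V_s\|_{L^{3/2}(|r|\ge1)}\|A^{\rm out}\|_{L^2_tL^6_rL^2_X}. \]
The left side is finite, since the time interval and the spectral support are bounded. By the choice of $s_0$, we can absorb the last term. It follows that $\||V_s|^{1/2}A^{\rm out}\|_{L^2_t\fS_2}\le C\sn{A_0}{2}$. Now (\ref{eq:X1}) with $\omega=|V_s|^{1/2}+\one_{B_2}$ gives $\|A^{\rm out}\|_{\cX}\le C\sn{A_0}{2}$.

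For the inner part, let $\mathcal T=\chi\one_{[0,4]}(L_s)$, so that $\chi A=\mathcal TA$. By (\ref{eq:cacc}), $L_s\mathcal T$ is bounded from $L^2$ to $L^{6/5}$, uniformly in $s$. We write
\[ \mathcal T=\one_{B_2}(1-\Pi_s)\mathcal T+\one_{B_2}\Pi_s\mathcal T . \]
By (\ref{eq:fred}), the first summand is uniformly bounded from $L^2$ to $L^6(B_2)$. The second is then uniformly bounded on $L^2$, being the difference of two such operators. As its rank is bounded, so is its Hilbert-Schmidt norm. Thus (\ref{eq:X2}) applies to both, and (\ref{eq:SX}) gives $\|\chi A\|_{\cX}\le C\sn{A_0}{2}$. This completes the case $E=F=0$.

\medskip
\noindent{\it Step 5: the source terms.} The contribution of $E$ is controlled by Duhamel's formula and Minkowski's inequality. For $F$, we combine (\ref{eq:VA}) with the trivial bound $\sn{\cV e^{-it\cH}A_0}{\infty}\le Ch^{-2}\sn{A_0}{2}$. This gives $\|\cV e^{-it\cH}A_0\|_{L^4_t\fS_\infty}\le Ch^{-3/2}\sn{A_0}{2}$ and, by duality,
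\[ \Big\|\int_0^\tau dt\,e^{it\cH}\cV F_t\Big\|_{\fS_2}\le Ch^{-3/2}\|F\|_{L^{4/3}_t\fS_1}. \]
All three norms in the proposition have time exponents larger than $4/3$. The claim therefore follows from the homogeneous estimates and the Christ-Kiselev lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOS} N.~Benedikter, G.~de Oliveira, B.~Schlein, Quantitative derivation of the Gross-Pitaevskii equation, {\it Comm. Pure Appl. Math.} {\bf 68} (2015), 1399--1482.

\bibitem{Bou} J.~Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, {\it Int. Math. Res. Not.} (1998), 253--283.

\bibitem{BHS} G.~Br\"aunlich, C.~Hainzl, R.~Seiringer, Bogolubov-Hartree-Fock theory for strongly interacting fermions in the low density limit, {\it Math. Phys. Anal. Geom.} {\bf 19} (2016); arXiv:1511.08047.

\bibitem{CGMZ} J.~Chong, M.~Grillakis, M.~Machedon, Z.~Zhao, Global estimates for the Hartree-Fock-Bogoliubov equations, {\it Comm. Partial Differential Equations} {\bf 46} (2021), 2015--2055.

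\bibitem{CK} M.~Christ, A.~Kiselev, Maximal functions associated to filtrations, {\it J. Funct. Anal.} {\bf 179} (2001), 409--425.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\bR^3$, {\it Comm. Pure Appl. Math.} {\bf 57} (2004), 987--1014.

\bibitem{FHO} R.~L.~Frank, C.~Hainzl, D.~H.~Ou Yang, From Bogoliubov-de Gennes to Ginzburg-Landau: critical points near $T_{\rm c}$ in the non-magnetic case, arXiv:2605.26008.

\bibitem{FHSchS} R.~L.~Frank, C.~Hainzl, B.~Schlein, R.~Seiringer, Incompatibility of time-dependent Bogoliubov-de-Gennes and Ginzburg-Landau equations, {\it Lett. Math. Phys.} {\bf 106} (2016), 913--923.

\bibitem{FHSS} R.~L.~Frank, C.~Hainzl, R.~Seiringer, J.~P.~Solovej, Microscopic derivation of Ginzburg-Landau theory, {\it J. Amer. Math. Soc.} {\bf 25} (2012), 667--713.

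\bibitem{FLS} R.~L.~Frank, M.~Lemm, B.~Simon, Condensation of fermion pairs in a domain, {\it Calc. Var. Partial Differential Equations} {\bf 56} (2017); arXiv:1608.01088.

\bibitem{GS} M.~Goldberg, W.~Schlag, A limiting absorption principle for the three-dimensional Schr\"odinger equation with $L^p$ potentials, {\it Int. Math. Res. Not.} (2004), 4049--4071; arXiv:math/0312319.

\bibitem{GMM} M.~Grillakis, M.~Machedon, D.~Margetis, Second-order corrections to mean field evolution of weakly interacting bosons.~I, {\it Comm. Math. Phys.} {\bf 294} (2010), 273--301.

\bibitem{HSch} C.~Hainzl, B.~Schlein, Dynamics of Bose-Einstein condensates of fermion pairs in the low density limit of BCS theory, {\it J. Funct. Anal.} {\bf 265} (2013), 399--423. We refer to the version arXiv:1203.2811.

\bibitem{HS} C.~Hainzl, R.~Seiringer, Low density limit of BCS theory and Bose-Einstein condensation of fermion pairs, {\it Lett. Math. Phys.} {\bf 100} (2012), 119--138.

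\bibitem{Hong} Y.~Hong, Strichartz estimates for $N$-body Schr\"odinger operators with small potential interactions, {\it Discrete Contin. Dyn. Syst.} {\bf 37} (2017), 5355--5365.

\bibitem{KT} M.~Keel, T.~Tao, Endpoint Strichartz estimates, {\it Amer. J. Math.} {\bf 120} (1998), 955--980.

\bibitem{KRS} C.~E.~Kenig, A.~Ruiz, C.~D.~Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, {\it Duke Math. J.} {\bf 55} (1987), 329--347.

\bibitem{KV} R.~Killip, M.~Visan, Nonlinear Schr\"odinger equations at critical regularity, in: {\it Evolution Equations}, Clay Math. Proc. {\bf 17}, Amer. Math. Soc., 2013, 325--437.

\bibitem{Leg} A.~J.~Leggett, Diatomic molecules and Cooper pairs, in: {\it Modern Trends in the Theory of Condensed Matter}, Springer, 1980.

\bibitem{Mos} J.~Moser, A sharp form of an inequality by N.~Trudinger, {\it Indiana Univ. Math. J.} {\bf 20} (1971), 1077--1092.

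\bibitem{NSR} P.~Nozi\`eres, S.~Schmitt-Rink, Bose condensation in an attractive fermion gas: from weak to strong coupling superconductivity, {\it J. Low Temp. Phys.} {\bf 59} (1985), 195--211.

\bibitem{RS} M.~Reed, B.~Simon, {\it Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{RoS} I.~Rodnianski, W.~Schlag, Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials, {\it Invent. Math.} {\bf 155} (2004), 451--513.

\end{thebibliography}

\end{document}
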